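\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\distQ}{\operatorname{dist}_{\mathrm{Q}}}
\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
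\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\binn}[1]{\big\langle #1 \big\rangle}

\title[Polynomial approximation by duality]{Polynomial approximation on the Podle\'s sphere by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilar, Kaad and Kyed showed that the coordinate algebra and the Lipschitz algebra of the Podle\'s sphere define quantum metric spaces at quantum Gromov-Hausdorff distance zero. We derive this result, together with their polynomial approximation theorem, from two Hopf algebra identities and the fact that the counit has norm one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the metric approach to non-commutative geometry developed by Connes \cite{Con} and Rieffel \cite{Rie:MSS, Rie:GHD}, the role of the Lipschitz constant is played by a densely defined seminorm $L$ on a unital $C^*$-algebra $A$. The distance between two states $\mu,\nu \in \cS(A)$ is then
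\begin{equation}\label{eq:mk}
\rho_L(\mu,\nu) := \sup\big\{ |\mu(x)-\nu(x)| \mid x \in \Dom(L), \ L(x) \leq 1 \big\}.
\end{equation}
A unital spectral triple $(\cA,H,D)$ supplies the formula $x \mapsto \| \overline{[D,x]} \|$ for such a seminorm, but leaves a choice of domain. Using $\cA$ gives a seminorm $L_D$, while using all elements of the norm closure of $\cA$ for which the formula makes sense gives an extension $L_D^{\max}$. Already on a classical sphere, polynomials are not dense in the Lipschitz functions for the Lipschitz norm, so comparing the two resulting metrics takes an argument.

This paper is about the Podle\'s sphere $S_q^2$ \cite{Pod} with the Dirac operator $D_q$ of D\k{a}browski and Sitarz \cite{DaSi}. The two domains are here the coordinate algebra $\cO(S_q^2)$ and the Lipschitz algebra $C^{\Lip}(S_q^2)$, and both yield compact quantum metric spaces by \cite{AgKa}. Our purpose is to give a short proof of the following two theorems of Aguilar, Kaad and Kyed \cite{AKK:Poly}.

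\begin{theoremletter}\label{thm:A}
Let $q \in (0,1]$. The seminorms $L_{D_q}$ and $L_{D_q}^{\max}$ induce the same metric on the state space of $C(S_q^2)$, and
\[
\distQ\big( (C(S_q^2),L_{D_q}) ; (C(S_q^2),L_{D_q}^{\max}) \big) = 0 .
\]
\end{theoremletter}

\begin{theoremletter}\label{thm:B}
Let $q \in (0,1]$, $x \in C^{\Lip}(S_q^2)$ and $\ep > 0$. Then some $y \in \cO(S_q^2)$ satisfies both $L_{D_q}(y) \leq L_{D_q}^{\max}(x)$ and $\|x-y\| \leq \ep \cdot L_{D_q}^{\max}(x)$.
\end{theoremletter}

In \cite{AKK:Poly}, the element $y$ is a quantum Berezin transform of $x$. Bounding its seminorm involves extending that transform to a von Neumann algebra, the first order condition and Tomita-Takesaki theory. Kaad and Kyed also use a Berezin transform to obtain the analogue of Theorem \ref{thm:A} for quantum $SU(2)$ \cite[Corollary 6.4.2]{KaKy}. The shortest route to Theorem \ref{thm:A} that we know from the literature is Rieffel's convergence theorem for Fourier truncations \cite{Rie:CFT}, which builds on work of Li \cite[Section 8]{Li} and applies to $S_q^2$. That route needs the invariance of $L_{D_q}^{\max}$ under the coaction, which is proved in \cite[Section 4]{AKK:Poly} by means of the multiplicative unitary and the selfadjoint operator $1 \widehat{\ot} D_q$. It also uses Peter-Weyl theory and the modular automorphism to produce states with finite Fourier support. Both routes approximate the counit by states, and both rely on the compactness built into the notion of a Lip-norm to make this approximation uniform on a Lipschitz ball.

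Our observation is that the counit need not be approximated at all. We fix a functional $\omega$ on $C(S_q^2)$ and an element $x$, and consider the single operator $t := (1 \ot \omega)\De(x)$ on $L^2(SU_q(2))$. The counit $\epsilon$ sends $t$ to $\omega(x)$. On the other hand, each matrix coefficient of $t$ between polynomial unit vectors is the value of $\omega$ on a polynomial whose seminorm is at most that of $x$. Both theorems then follow from the inequality $|\epsilon(t)| \leq \|t\|$. The comparison of the two seminorms thus requires no compactness, no representation theory, no modular theory and no tensor products of closed unbounded operators.

The polynomials just mentioned are slices of $\De(x)$, and the two properties of slices that we need are not new. Smoothing with polynomial vector states goes back to \cite[Lemma 8.6]{Li} and \cite[Section 2]{Rie:CFT}, and our Lemma \ref{l:contraction} is a special case of the estimate in \cite[Lemma 4.3]{AKK:Poly}. We prove both properties from scratch, each by a finite computation with the antipode. The duality between Lipschitz balls and metrics on state spaces is standard, see \cite[Section 4]{Rie:MSS}. Our contribution is to combine it with the norm of the counit, so that these two computations are all that is left to do.

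As in \cite{AKK:Poly}, Theorem \ref{thm:A} and the triangle inequality transfer the continuity theorem of \cite{AKK:Con} from $L_{D_q}$ to $L_{D_q}^{\max}$:

\begin{introcorollary}
The map $q \mapsto (C(S_q^2),L_{D_q}^{\max})$ is continuous on $(0,1]$ for the quantum Gromov-Hausdorff distance.
\end{introcorollary}

\paragraph{\textbf{Notation.}}
We fix $q \in (0,1]$. Inner products are conjugate linear in the first entry. Algebraic, minimal $C^*$-algebraic and Hilbert space tensor products are written $\ot$, $\ot_{\min}$ and $\widehat{\ot}$, and identity maps are written $1$.

\section{Preliminaries}

This section lists the definitions and the standard facts on which the proof rests. The conventions are those of \cite[Section 2]{AKK:Con}.

\subsection{Compact quantum metric spaces}\label{ss:cqms}
Let $L$ be a seminorm on a dense, unital, $*$-invariant subspace of a unital $C^*$-algebra $A$. Suppose that $L(x^*) = L(x)$ for all $x$, that $L$ vanishes exactly on the scalars, and that \eqref{eq:mk} is a metric inducing the weak$^*$-topology on $\cS(A)$. Then $L$ is called a \emph{Lip-norm} and $(A,L)$ a \emph{compact quantum metric space}.

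We need just one property of Rieffel's \emph{quantum Gromov-Hausdorff distance} $\distQ$: two compact quantum metric spaces are at distance zero if there is an affine bijection between their state spaces which is isometric for the metrics \eqref{eq:mk}, see \cite[Corollary 6.4 and Section 7]{Rie:GHD}. In our application the bijection is the identity map.

\subsection{Quantum $SU(2)$ and the Podle\'s sphere}
Woronowicz' algebra $C(SU_q(2))$ \cite{Wor} is the universal unital $C^*$-algebra generated by elements $a$ and $b$ with
\[
ba = qab, \quad b^*a = qab^*, \quad bb^* = b^*b, \quad a^*a + q^2bb^* = 1 = aa^* + bb^* .
\]
Its comultiplication $\De$ and counit $\epsilon$ are the unital $*$-homomorphisms given by
\[
\De(a) = a \ot a - qb^* \ot b, \quad \De(b) = b \ot a + a^* \ot b, \quad \epsilon(a) = 1, \quad \epsilon(b) = 0 ,
\]
and they satisfy $(\epsilon \ot 1)\De = 1$. The unital $*$-subalgebra $\cO := \cO(SU_q(2))$ generated by $a$ and $b$ is a Hopf $*$-algebra with bijective antipode $S$ \cite[Chapter 4]{KlSc}. In Sweedler's notation $\De(z) = \sum z_{(1)} \ot z_{(2)}$, the antipode axiom and its image under the anti-automorphism $S^{-1}$ read
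\begin{equation}\label{eq:antipode}
\sum z_{(1)} S(z_{(2)}) = \epsilon(z) 1 = \sum z_{(2)} S^{-1}(z_{(1)}), \qquad z \in \cO .
\end{equation}
The Haar state $h$ satisfies
\begin{equation}\label{eq:haar}
(h \ot 1)\De(t) = h(t) 1 = (1 \ot h)\De(t), \qquad t \in C(SU_q(2)) .
\end{equation}
It is faithful on $C(SU_q(2))$; this is \cite[Theorem 1.1]{Nag} for $q<1$ and is classical for $q = 1$. We regard $\cO \su C(SU_q(2))$ as dense subspaces of the GNS-space $L^2(SU_q(2))$, with inner product $\inn{s,t} = h(s^*t)$ and norm $\|\cdot\|_2$. The GNS-representation is faithful, hence isometric, and so
\begin{equation}\label{eq:norm}
\|t\| = \sup\big\{ |h(p^*tr)| \mid p,r \in \cO, \ \|p\|_2 = \|r\|_2 = 1 \big\}, \qquad t \in C(SU_q(2)) .
\end{equation}

The circle acts on $C(SU_q(2))$ by $\sigma_\lambda(a) = \lambda a$ and $\sigma_\lambda(b) = \lambda b$. For $n \in \mathbb{Z}$, put
\[
\cA_n := \{ z \in \cO \mid \sigma_\lambda(z) = \lambda^n z \text{ for all } \lambda \in S^1 \} .
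\]
The Podle\'s sphere $C(S_q^2)$ is the fixed point algebra of $\sigma$, and its \emph{coordinate algebra} is the dense $*$-subalgebra
\[
\cO(S_q^2) := \cA_0 = \cO \cap C(S_q^2) .
\]
One sees on generators that $\De\sigma_\lambda = (1 \ot \sigma_\lambda)\De$. Hence $\De(\cA_n) \su \cO \ot \cA_n$, and by continuity $\De$ maps $C(S_q^2)$ into $C(SU_q(2)) \ot_{\min} C(S_q^2)$. Applying $h \ot 1$ to the same identity gives $h\sigma_\lambda = h$, so the spaces $\cA_n$ are mutually orthogonal.

Put $\cM := \cA_1 \oplus \cA_{-1} \su \cO$ and let $H$ be its closure in $L^2(SU_q(2))$. The algebra $C(S_q^2)$ acts on $H$ by left multiplication. Pairing with the generators $e$ and $f$ of the quantum enveloping algebra gives two linear functionals on $\cO$, which we denote by the same letters and whose values will play no role. The operators $\pa_e := (1 \ot e)\De$ and $\pa_f := (1 \ot f)\De$ map $\cA_1$ into $\cA_{-1}$ and $\cA_{-1}$ into $\cA_1$, respectively. The Dirac operator $D_q$ is the closure of
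\[
\cM \longrightarrow \cM, \qquad \xi_+ + \xi_- \longmapsto \pa_e(\xi_+) + \pa_f(\xi_-), \qquad \xi_\pm \in \cA_{\pm 1},
\]
and it is selfadjoint \cite{DaSi}. Coassociativity gives $\De\pa_e = (1 \ot \pa_e)\De$ and $\De\pa_f = (1 \ot \pa_f)\De$. Thus, in the algebraic tensor product $\cO \ot \cM$,
\begin{equation}\label{eq:equivariance}
\De(D_q\xi) = (1 \ot D_q)\De(\xi), \qquad \xi \in \cM .
\end{equation}

An element $x \in C(S_q^2)$ belongs to the \emph{Lipschitz algebra} $C^{\Lip}(S_q^2)$ if it preserves $\Dom(D_q)$ and $[D_q,x]$ extends to a bounded operator $\pa(x)$ on $H$. In that case
\begin{equation}\label{eq:weak}
\inn{\xi,\pa(x)\eta} = \inn{D_q\xi,x\eta} - \inn{\xi,xD_q\eta}, \qquad \xi,\eta \in \cM ,
\end{equation}
and we set $L_{D_q}^{\max}(x) := \|\pa(x)\|$. By \cite{DaSi} we have $\cO(S_q^2) \su C^{\Lip}(S_q^2)$, and $L_{D_q}$ is the restriction of $L_{D_q}^{\max}$ to $\cO(S_q^2)$.

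Both seminorms are Lip-norms, by \cite[Theorem 8.3]{AgKa} for $q < 1$ and classically for $q = 1$; see also \cite[Section 2.3]{AKK:Con}. We use this only to speak of $\distQ$ in Theorem \ref{thm:A} and to settle the case $L_{D_q}^{\max}(x) = 0$ of Theorem \ref{thm:B}.

\section{Slices of the coproduct are polynomials}

For $p,r \in \cO$ and $x \in C(S_q^2)$, define the \emph{slice}
\[
x_{p,r} := (h \ot 1)\big( (p \ot 1)^* \De(x) (r \ot 1) \big) \in C(S_q^2) .
\]
When $q = 1$, this is the integral of the rotations of $x$ against the polynomial weight $\bar{p}r$ on $SU(2)$.

\begin{lemma}\label{l:polynomial}
For all $p,r \in \cO$ and $x \in C(S_q^2)$ we have $x_{p,r} \in \cO(S_q^2)$.
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:antipode} gives
\[
r \ot 1 = \sum r_{(1)} \ot r_{(2)} S(r_{(3)}) = \sum \De(r_{(1)}) \big(1 \ot S(r_{(2)})\big),
\]
and likewise for $p$. Substituting these expressions and using \eqref{eq:haar}, we find
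\begin{align*}
x_{p,r} &= \sum S(p_{(2)})^* \cdot (h \ot 1)\De\big( (p_{(1)})^* x r_{(1)} \big) \cdot S(r_{(2)}) \\
&= \sum h\big( (p_{(1)})^* x r_{(1)} \big) \cdot S(p_{(2)})^* S(r_{(2)}) .
\end{align*}
The sum is finite, so $x_{p,r} \in \cO \cap C(S_q^2) = \cO(S_q^2)$.
\end{proof}

\section{Slicing does not increase the Lip-norm}

The previous proof used the left halves of \eqref{eq:antipode} and \eqref{eq:haar}. The right halves control the commutator with the Dirac operator.

\begin{lemma}\label{l:contraction}
Let $p,r \in \cO$ with $\|p\|_2 = \|r\|_2 = 1$. Then $L_{D_q}(x_{p,r}) \leq L_{D_q}^{\max}(x)$ for all $x \in C^{\Lip}(S_q^2)$.
\end{lemma}

\begin{proof}
Define a linear map $V_p \colon \cM \to \cO \ot \cM \su L^2(SU_q(2)) \widehat{\ot} H$ by
\[
V_p\xi := \sum S^{-1}(\xi_{(1)}) p \ot \xi_{(2)} ,
\]
and define $V_r$ in the same way. Since $V_p$ is $\De$ followed by a linear map on the first leg, \eqref{eq:equivariance} shows that $V_pD_q = (1 \ot D_q)V_p$ on $\cM$, and similarly for $V_r$.

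Let $\xi,\eta \in \cM$, and write $V_p\xi = \sum_i p_i \ot \xi_i$ and $V_r\eta = \sum_j r_j \ot \eta_j$ as finite sums in $\cO \ot \cM$. The second identity in \eqref{eq:antipode} gives
\[
\sum_i \De(\xi_i)(p_i \ot 1) = \sum \xi_{(2)} S^{-1}(\xi_{(1)}) p \ot \xi_{(3)} = p \ot \xi ,
\]
and likewise $\sum_j \De(\eta_j)(r_j \ot 1) = r \ot \eta$. Hence, by \eqref{eq:haar},
\begin{equation}\label{eq:compression}
\begin{split}
\inn{\xi,x_{p,r}\eta} &= (h \ot h)\big( (p \ot \xi)^* \De(x) (r \ot \eta) \big) \\
&= \sum_{i,j} (h \ot h)\big( (p_i^* \ot 1) \De(\xi_i^* x \eta_j) (r_j \ot 1) \big) \\
&= \sum_{i,j} h(p_i^*r_j) \, h(\xi_i^* x \eta_j) = \binn{V_p\xi,(1 \ot x)V_r\eta} .
\end{split}
\end{equation}
The special case $x = 1$, $r = p$ shows that $V_p$ is isometric, and the same then goes for $V_r$.

By Lemma \ref{l:polynomial}, formula \eqref{eq:weak} applies to $x_{p,r}$. Using \eqref{eq:compression} for the pairs $(D_q\xi,\eta)$ and $(\xi,D_q\eta)$, we obtain
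\begin{align*}
\inn{\xi,\pa(x_{p,r})\eta} &= \binn{(1 \ot D_q)V_p\xi,(1 \ot x)V_r\eta} - \binn{V_p\xi,(1 \ot xD_q)V_r\eta} \\
&= \binn{V_p\xi,(1 \ot \pa(x))V_r\eta},
\end{align*}
where the last step is \eqref{eq:weak} for $x$ and each pair $(\xi_i,\eta_j)$. The right hand side has modulus at most $\|\pa(x)\| \|\xi\|_2 \|\eta\|_2$. As $\cM$ is dense in $H$, it follows that $\|\pa(x_{p,r})\| \leq \|\pa(x)\|$.
\end{proof}

In terms of the multiplicative unitary $W$ of \cite[Section 4]{AKK:Poly}, one has $V_p\xi = W^*(p \ot \xi)$. No domain questions arise above because $V_p\xi$ is a finite tensor and $x_{p,r}$ is known in advance to be a polynomial.

\section{Proofs of the main results}

Consider the two unit balls
\[
K := \{ y \in \cO(S_q^2) \mid L_{D_q}(y) \leq 1 \} \ \su \ K^{\max} := \{ x \in C^{\Lip}(S_q^2) \mid L_{D_q}^{\max}(x) \leq 1 \} .
\]
Both theorems come from the fact that bounded functionals cannot tell them apart.

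\begin{prop}\label{p:duality}
Every bounded linear functional $\omega$ on $C(S_q^2)$ satisfies
\[
\sup_{x \in K^{\max}} |\omega(x)| = \sup_{y \in K} |\omega(y)| .
\]
\end{prop}

\begin{proof}
Let $x \in K^{\max}$ and put $t := (1 \ot \omega)\De(x) \in C(SU_q(2))$. Bounded functionals on the two legs of a minimal tensor product may be applied in either order, so
\[
\epsilon(t) = \omega(x) \qquad \text{and} \qquad h(p^*tr) = \omega(x_{p,r}) \quad \text{for all } p,r \in \cO .
\]
If $p$ and $r$ are unit vectors, then $x_{p,r} \in K$ by Lemmas \ref{l:polynomial} and \ref{l:contraction}. Since the character $\epsilon$ has norm one, \eqref{eq:norm} yields
\[
|\omega(x)| = |\epsilon(t)| \leq \|t\| = \sup_{\|p\|_2 = \|r\|_2 = 1} |\omega(x_{p,r})| \leq \sup_{y \in K} |\omega(y)| .
\]
This proves one inequality, and the other holds because $K \su K^{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
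Given states $\mu$ and $\nu$, Proposition \ref{p:duality} with $\omega = \mu - \nu$ says that $\rho_{L_{D_q}^{\max}}(\mu,\nu) = \rho_{L_{D_q}}(\mu,\nu)$. The identity map of $\cS(C(S_q^2))$ is therefore an affine isometry between the two metrics, and the quantum Gromov-Hausdorff distance vanishes by Section \ref{ss:cqms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $L_{D_q}^{\max}(x) = 0$, then $x$ is a scalar and we take $y = x$. Otherwise we may rescale so that $L_{D_q}^{\max}(x) = 1$, and it suffices to show that $x$ lies in the norm closure of $K$. This closure is convex and balanced. If it did not contain $x$, the Hahn-Banach theorem would give a bounded functional $\omega$ with $|\omega(x)| > \sup_{y \in K} |\omega(y)|$, contradicting Proposition \ref{p:duality}.
\end{proof}

\begin{remark}
The main technical step of \cite{AKK:Poly} can now be recovered as a consequence. The quantum Berezin transform $\beta_N$ is a bounded map from $C(S_q^2)$ onto a finite dimensional subspace of $\cO(S_q^2)$, and $\beta_N(K) \su K$ by \cite[Proposition 3.12]{AKK:Con}. The intersection of $K$ with a finite dimensional subspace is closed, and $K$ is dense in $K^{\max}$ by Theorem \ref{thm:B}. Hence $\beta_N(K^{\max}) \su K$, which is the contraction property in \cite[Theorem 3.10]{AKK:Poly}.
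\end{remark}

\begin{thebibliography}{99}

\bibitem{AgKa} K.~Aguilar and J.~Kaad, \emph{The Podle\'s sphere as a spectral metric space}, J. Geom. Phys. \textbf{133} (2018), 260--278.

\bibitem{AKK:Con} K.~Aguilar, J.~Kaad and D.~Kyed, \emph{The Podle\'s spheres converge to the sphere}, Comm. Math. Phys. \textbf{392} (2022), 1029--1061. arXiv:2102.12761.

\bibitem{AKK:Poly} K.~Aguilar, J.~Kaad and D.~Kyed, \emph{Polynomial approximation of quantum Lipschitz functions}, Doc. Math. \textbf{27} (2022), 765--787. Statement numbers refer to the arXiv version.

\bibitem{Con} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{DaSi} L.~D\k{a}browski and A.~Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. \textbf{61} (2003), 49--58.

\bibitem{KaKy} J.~Kaad and D.~Kyed, \emph{The quantum metric structure of quantum $SU(2)$}, Mem. Eur. Math. Soc. \textbf{18}, EMS Press, 2025. arXiv:2205.06043.

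\bibitem{KlSc} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their representations}, Springer, Berlin, 1997.

\bibitem{Li} H.~Li, \emph{Compact quantum metric spaces and ergodic actions of compact quantum groups}, J. Funct. Anal. \textbf{256} (2009), 3368--3408. arXiv:math/0411178.

\bibitem{Nag} G.~Nagy, \emph{On the Haar measure of the quantum $SU(N)$ group}, Comm. Math. Phys. \textbf{153} (1993), 217--228.

\bibitem{Pod} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987), 193--202.

\bibitem{Rie:MSS} M.~A.~Rieffel, \emph{Metrics on state spaces}, Doc. Math. \textbf{4} (1999), 559--600.

\bibitem{Rie:GHD} M.~A.~Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, 1--65.

\bibitem{Rie:CFT} M.~A.~Rieffel, \emph{Convergence of Fourier truncations for compact quantum groups and finitely generated groups}, J. Geom. Phys. \textbf{192} (2023), 104921. arXiv:2210.00387.

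\bibitem{Wor} S.~L.~Woronowicz, \emph{Twisted $SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 117--181.

\end{thebibliography}

\end{document}
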